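\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\uCM}{\underline{CM}}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\refl}{ref}
\DeclareMathOperator{\fl}{fl}
\newcommand{\Dsg}{\mathrm{D}_{\mathsf{sg}}}
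\newcommand{\cC}{\mathcal{C}}
\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\kos}[2]{#1/\!\!/#2}
\newcommand{\shift}[1]{\langle #1\rangle}

\begin{document}
\title[CY reduction in arbitrary dimension]{Calabi--Yau reduction in arbitrary Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Wemyss constructed the Calabi--Yau reduction of a triangulated category at a modifying object, assuming that the Hom-modules have Krull dimension at most one. We remove this assumption. We attach a depth to each pair of objects in a triangulated category over a noetherian ring, and use it to define modifying objects in every dimension. We prove that the reduction of an $n$-Calabi--Yau category at a modifying object is again $n$-Calabi--Yau, and that it classifies the modifying objects containing the given one. The only bound that we impose is on the support of the object, and we show that it is necessary. No enhancement is used.

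It follows that for any Gorenstein normal domain, whatever the dimension of its singular locus, adding summands to a modifying module acts on singularity categories by Calabi--Yau reduction. In particular, any triangle equivalence between the singularity categories of two such local rings of equal dimension matches the generators giving noncommutative crepant resolutions. Finally we compute the reductions for $cA_n$ singularities of every dimension.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $R$ be a Gorenstein normal domain of dimension $d\ge2$. A reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is maximal Cohen--Macaulay \cite{IW1}. Such an algebra plays the role of a crepant partial resolution of $\Spec R$, and it is a noncommutative crepant resolution (NCCR) when its global dimension is finite. The singularities that remain are measured by the singularity category $\Dsg(\End_R(M))$. When $M$ is a generator, one would like to compute this category from $\Dsg(R)\simeq\uCM R$ alone.

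Calabi--Yau (CY) reduction achieves this in two situations. Iyama and Yoshino \cite{IY} developed it for Hom-finite triangulated categories, which covers isolated singularities. Iyama and Wemyss \cite[1.3]{IW2} extended it to categories whose Hom-modules have dimension at most one, which covers all normal threefolds. For $d\ge4$, however, the singular locus can have any dimension up to $d-2$.

Both theories describe modifying objects by the vanishing of Ext groups, or of their finite length parts, and both obtain the CY property by shifting dimension across the range of vanishing. This is no longer possible for larger singular loci. For example, take
\[
R=\mathbb{C}[[x,y,z,t_1,\dots,t_{d-2}]]/(xy-z^2),\qquad M=R\oplus(x,z).
\]
Then $M$ gives an NCCR, but $\Ext^i_R(M,M)\cong\mathbb{C}[[t_1,\dots,t_{d-2}]]$ for all $i\ge1$. In this paper we replace vanishing by the existence of regular sequences, and so obtain CY reduction with no restriction on the dimension of the category.

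\subsection{CY Categories of Arbitrary Dimension}\label{intro abstract}
Now let $R$ be any commutative noetherian ring. By an \emph{$R$-linear} triangulated category $\cC$ we mean an essentially small one in which the groups $(X,Y):=\Hom_\cC(X,Y)$ are finitely generated $R$-modules, composition is bilinear and $[1]$ is linear. Put $\Supp X:=\Supp_R(X,X)$ and $\dim X:=\dim_R(X,X)$, and let $\dim\cC$ be the supremum of the $\dim X$. Write $\cC_0$ for the full subcategory of objects with $\dim X\le0$, and $\cC_\p$ for the category obtained by localizing all Hom-modules at a prime $\p$. Let $I$ be the sum of the injective hulls of the simple $R$-modules, and set $D:=\Hom_R(-,I)$.

\begin{defin}
$\cC$ is \emph{$n$-CY} if there are $R$-linear isomorphisms $(Y,X[n])\cong D(X,Y)$, natural in $X,Y\in\cC_0$.
\end{defin}

For $x\in R$, denote the cone of $x\colon Y\to Y$ by $\kos Yx$.

\begin{defin}
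Suppose that $(R,\m)$ is local. An element $x\in\m$ is \emph{$(X,Y)$-regular} if it acts injectively on $(X,Y[1])$. A sequence $x_1,\dots,x_\ell$ in $\m$ is $(X,Y)$-regular if $x_1$ is $(X,Y)$-regular and $x_2,\dots,x_\ell$ is $(X,\kos Y{x_1})$-regular. We write $\depth_\cC(X,Y)$ for the supremum of the lengths of such sequences. For general $R$, we let $\depth_\cC(X,Y)$ be the infimum of $\depth_{\cC_\m}(X,Y)$ over the maximal ideals $\m$.
\end{defin}

\begin{defin}\label{modifying def}
Let $\cC$ be $n$-CY, with $n\ge1$. For $M\in\cC$ put
\[
\cZ_M:=\{X\in\cC\mid\depth_\cC(M,X)\ge n-1\},\qquad \cC_M:=\cZ_M/[M].
\]
We call $M$ \emph{modifying} if
\[
\depth_\cC(M,M)\ \ge\ n-1\ \ge\ \dim M.
\]
A modifying object $M$ is \emph{maximal modifying} (MM) if $M\oplus X$ is modifying only for $X\in\add M$, and it is \emph{cluster tilting} (CT) if $\cZ_M=\add M$.
\end{defin}

Call a triangle $A\to B\to C\to A[1]$ \emph{$M$-epic} if $(M,B)\to(M,C)$ is surjective, and \emph{$M$-monic} if $(B,M)\to(A,M)$ is surjective. Consider the following conditions on a full additive subcategory $\cZ\supseteq\add M$.
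\begin{enumerate}
\item[(R1)] Each $M$-monic triangle with $A,B\in\cZ$ is $M$-epic and has $C\in\cZ$.
\item[(R2)] Each $M$-epic triangle with $B,C\in\cZ$ is $M$-monic and has $A\in\cZ$.
\end{enumerate}
When they hold, \cite[2.1]{IW2} says that $\cZ/[M]$ is triangulated. Its shift $\shift1$ is the cone of a left $(\add M)$-approximation, $\shift{-1}$ is the cocone of a right approximation, and its triangles are those induced by $M$-monic triangles with terms in $\cZ$. Our main result is as follows.

\begin{thm}[=\ref{main}, \ref{bijection}]\label{main intro}
Let $\cC$ be an $n$-CY triangulated category of any dimension, with $n\ge1$, and let $M\in\cC$ be modifying.
\begin{enumerate}
\item $\cZ_M$ satisfies \textup{(R1)} and \textup{(R2)}, and $\cC_M$ is an $n$-CY triangulated category.
\item Up to additive closure, $N\mapsto M\oplus N$ is a bijection from the modifying (respectively MM, CT) objects of $\cC_M$ to the modifying (respectively MM, CT) objects $L$ of $\cC$ with $M\in\add L$. Moreover $(\cC_M)_N=\cC_{M\oplus N}$.
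\end{enumerate}
\end{thm}

If $\dim\cC\le1$ and $n\ge2$, then our modifying objects and our categories $\cZ_M$ are those of \cite{IW2}, by \ref{comparison}. The CY condition of \cite{IW2} includes a second duality, for the one-dimensional parts of the Hom-modules. Over a complete local base it follows from the duality on $\cC_0$ \cite[2.12]{IW2}, so there \ref{main intro} specializes to \cite[1.3]{IW2}. In general we do not need any duality beyond $\cC_0$. If local duality does hold at some other prime, then it passes to $\cC_M$; see \ref{primes}.

The inequality $\dim M\le n-1$ is automatic in the setting of \cite{IW2}, and also for all normal singularities. The next result shows that it is the exact limit of the construction.

\begin{thm}[=\ref{converse}]
Let $\cC$ be $n$-CY with $n\ge1$, and let $M$ be an object with $M\in\cZ_M$. Then $\cZ_M$ satisfies \textup{(R1)} and \textup{(R2)} if and only if $\dim M\le n-1$.
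\end{thm}

\subsection{CY Reduction of Singularity Categories}
Definition \ref{modifying def} recovers modifying modules in all dimensions. The following was proved in \cite[1.5, 1.6]{IW2} for singular loci of dimension at most one.

\begin{thm}[see \ref{rings}]
Let $R$ be an equi-codimensional Gorenstein normal domain of dimension $d\ge2$, and let $M\in\CM R$. Then $R\oplus M$ is a modifying module if and only if $M$ is a modifying object of the $(d-1)$-CY category $\uCM R$. In this case there is a triangle equivalence
\[
(\uCM R)_M\simeq\Dsg(\End_R(R\oplus M)).
\]
\end{thm}

The right hand side is already known to be CY, by Auslander--Reiten duality. The point is that it is now built inside $\uCM R$. Since depth turns out not to depend on the action of the local ring, this has the following consequence.

\begin{thm}[see \ref{invariance}]
Let $R$ and $R'$ be Gorenstein normal local domains of dimension at least two, and let $\Phi\colon\uCM R\to\uCM R'$ be any triangle equivalence. If $R$ is a hypersurface, assume that $\dim R=\dim R'$. Then $R\oplus M$ is modifying, is MM, or gives an NCCR, if and only if the same is true of $R'\oplus\Phi M$. When they are modifying, their endomorphism algebras have equivalent singularity categories.
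\end{thm}

\subsection{$cA_n$ Singularities}
The second half of \cite{IW2} classifies the modifying generators of the threefolds $uv=f(x,y)$. Tomonaga \cite{T} has recently extended that classification to all dimensions, and we do not return to it. In \S\ref{cA section} we instead use these singularities to illustrate \ref{main intro}, by extending the splitting theorems \cite[1.10, 1.11]{IW2} to any number of variables.

\subsection{Related Work}
Our definition of CY is the local Serre duality of \cite{BIKP}, imposed at the closed points only. For singularity categories, Hanihara and Iyama \cite{HI} prove a dg version of this duality which allows any singular locus. Kekkou, Letz and Stephan \cite{KLS} study regular sequences in triangulated categories through Koszul objects. Their notion concerns the graded Hom-module, whereas ours tests only the degree one part at each step. The relative extension groups of \S\ref{relative} are standard \cite{Be}, and the proofs of \ref{depth thm} and \ref{Bass} are modelled on classical arguments of Rees \cite{Re} and Bass \cite{Ba}. The use of Koszul objects to propagate duality from $\cC_0$ comes from \cite[\S2.3]{IW2}.

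\medskip\noindent
{\bf Conventions.} The composite $gf$ means $f$ followed by $g$. We write $\add M$ for the summands of finite sums of copies of $M$, and $[M]$ for the ideal of morphisms factoring through $\add M$. The largest finite length submodule of $N\in\md R$ is $\fl N$. The zero module has depth $\infty$ and dimension $-\infty$, and the dimension of a prime $\p$ is $\dim R/\p$. The category $\cC_\p$ is triangulated, and $\cC\to\cC_\p$ is a triangle functor \cite[\S3]{BIK}.

\section{Depth in Triangulated Categories}\label{depth section}

In this section $\cC$ is an $R$-linear triangulated category. No duality is assumed.

\subsection{Koszul Objects and Relative Extensions}\label{relative}
For $X\in\cC$ and $x\in R$, fix a triangle
\begin{equation}\label{koszul}
X\xrightarrow{x}X\xrightarrow{\iota_x}\kos Xx\xrightarrow{\pi_x}X[1].
\end{equation}
For each $Y$ it gives exact sequences
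\begin{gather}
(Y,X)\xrightarrow{x}(Y,X)\to(Y,\kos Xx)\to(Y,X[1])\xrightarrow{x}(Y,X[1]),\label{kos1}\\
(X,Y)\xrightarrow{x}(X,Y)\to((\kos Xx)[-1],Y)\to(X,Y[1])\xrightarrow{x}(X,Y[1]).\label{kos2}
\end{gather}
In particular $\Supp(\kos Xx)\subseteq\Supp X\cap V(x)$.

Fix $M\in\cC$ and put $\oC:=\cC/[M]$. A triangle $A\xrightarrow{a}B\to C\xrightarrow{h}A[1]$ is $M$-epic if and only if $(M,h)=0$, if and only if $(M,a[1])$ is injective. Since Hom-modules are finitely generated, for each $X$ we can choose an $M$-epic triangle
\begin{equation}\label{syzygy}
\Omega X\to P_X\to X\to(\Omega X)[1],\qquad P_X\in\add M.
\end{equation}
As usual, this defines an $R$-linear endofunctor $\Omega$ of $\oC$, independent of the choices up to natural isomorphism. Put $\bE^0_M(X,W):=(X,W)$, and
\begin{align*}
\bE^1_M(X,W)&:=\{h\in(X,W[1])\mid(M,h)=0\},\\
\bE^{i+1}_M(X,W)&:=\bE^1_M(\Omega^iX,W).
\end{align*}
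From \eqref{syzygy} we obtain
\begin{equation}\label{E1}
\begin{aligned}
\bE^1_M(X,W)&=\Ker\big((X,W[1])\to(P_X,W[1])\big)\\
&\cong\Cok\big((P_X,W)\to(\Omega X,W)\big).
\end{aligned}
\end{equation}
For $i\ge1$, $\bE^i_M$ is an $R$-bilinear functor $\oC^{\rm op}\times\cC\to\md R$. Hence any element of $R$ that kills $\End_{\oC}(X)$ also kills $\bE^i_M(X,-)$. We drop the subscript $M$ when it is clear.

\begin{lemma}\label{les}
Let $A\xrightarrow{a}B\to C\xrightarrow{h}A[1]$ be an $M$-epic triangle.
\begin{enumerate}
\item There is a long exact sequence, natural in $X$ and in the triangle,
\[
\bE^0(X,A)\to\bE^0(X,B)\to\bE^0(X,C)\xrightarrow{\partial}\bE^1(X,A)\to\bE^1(X,B)\to\cdots.
\]
\item For all $i\ge0$, the cokernel of $\bE^i(a,W)$ is a subquotient of $\bE^{i+1}(C,W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Composition with $h$ sends $(X,C)$ into $\bE^1(X,A)$. Since $(M,a[1])$ is injective, a morphism $X\to A[1]$ lies in $\bE^1(X,A)$ as soon as its composite with $a[1]$ lies in $\bE^1(X,B)$. So the usual long exact sequence restricts to an exact sequence ending at $\bE^1(X,C)$. Applied to $\Omega X$, this shows that
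\[
(\Omega X,B)\to(\Omega X,C)\to\bE^2(X,A)\to\bE^2(X,B)
\]
is exact. As $(P_X,B)\to(P_X,C)$ is surjective, by \eqref{E1} we may replace the first two terms by their quotients $\bE^1(X,B)$ and $\bE^1(X,C)$. Now repeat with $\Omega^iX$ in place of $X$. Every step is natural.

(2) We use induction on $i$. For $i=0$, the map $u\mapsto u[1]h$ embeds the cokernel in $\bE^1(C,W)$. Let $i\ge1$. Apply the $3\times3$ lemma \cite[1.1.11]{BBD} to the square formed by $a$, the inclusion $P_A\to P_A\oplus P_B$, and the right approximations $P_A\to A$ and $P_A\oplus P_B\to B$. This gives a triangle
\[
\Omega A\xrightarrow{a'}B'\to C'\to(\Omega A)[1],
\]
in which $B'$ and $C'$ are the cocones of the right approximations $P_A\oplus P_B\to B$ and $P_B\to B\to C$. Thus $B'\cong\Omega B$ and $C'\cong\Omega C$ in $\oC$, and $a'$ represents $\Omega a$ up to sign. The new triangle is $M$-epic, because the injective map $(M,(\Omega A)[1])\to(M,(P_A\oplus P_B)[1])$ factors through $(M,a'[1])$. By \eqref{E1} and the definitions, $\Cok\bE^i(a,W)$ is a quotient of $\Cok\bE^{i-1}(a',W)$. By induction this is a subquotient of $\bE^i(C',W)\cong\bE^{i+1}(C,W)$.
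\end{proof}

\subsection{Regular Sequences}
Cones are not functorial, so there is no Koszul complex with which to compute depth. It nevertheless has the expected properties.

\begin{thm}\label{depth thm}
Suppose that $(R,\m)$ is local, and let $X,Y\in\cC$.
\begin{enumerate}
\item If $x$ is $(X,Y)$-regular, then
\[
\depth(X,\kos Yx)=\depth(X,Y)-1=\depth((\kos Xx)[-1],Y).
\]
\item Let $x$ be $(X,Y)$-regular, let $\alpha\colon Y\to P$ be a morphism with $\depth(X,P)\ge\ell\ge1$, and let $Y'$ be the cone of $(x,\alpha)\colon Y\to Y\oplus P$. Then $\depth(X,Y)\ge\ell$ if and only if $\depth(X,Y')\ge\ell-1$.
\item $\depth_\cC(X,Y)=\depth_{\cC^{\rm op}}(Y,X)$. In each variable, the depth of a direct sum is the minimum of the depths of the summands.
\item Let $A\to B\to C\to A[1]$ be a triangle. Then
\begin{align*}
\depth(X,A)&\ge\min\{\depth(X,B),\depth(X,C)+1\}&&\text{if it is $X$-epic,}\\
\depth(C,Y)&\ge\min\{\depth(B,Y),\depth(A,Y)+1\}&&\text{if it is $Y$-monic.}
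\end{align*}
\item Let $\cC'$ be a linear triangulated category over another local ring. Every triangle equivalence $\cC\to\cC'$ preserves depth.
\end{enumerate}
\end{thm}

By localizing, (3) and (4) hold for any $R$. The proof uses functors which take the place of $\Ext^i_R(R/\m,-)$.

\begin{lemma}\label{T}
Let $(R,\m)$ be local and fix $X\in\cC$. There are $R$-linear functors $T^i\colon\cC\to\md R$, for $i\ge0$, with the following properties.
\begin{enumerate}
\item $\m T^i(Y)=0$ for all $i$ and $Y$.
\item $T^0(Y)=0$ if and only if an $(X,Y)$-regular element exists.
\item Every $X$-epic triangle $A\to B\to C\to A[1]$ induces an exact sequence
\[
0\to T^0(A)\to T^0(B)\to T^0(C)\to T^1(A)\to T^1(B)\to\cdots.
\]
\end{enumerate}
As abelian groups, the $T^i(Y)$ are constructed without using the action of $R$.
\end{lemma}
\begin{proof}
Let $J$ be the Jacobson radical of the module-finite $R$-algebra $\Gamma:=(X,X)$, so $\m\Gamma\subseteq J$. Choose $f\colon P=X^{\oplus r}\to X$ whose components generate $J$ as a right ideal, and complete it to a triangle $U\xrightarrow{u}P\xrightarrow{f}X\xrightarrow{\gamma}U[1]$. Define
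\[
T^0(Y):=\Ker(f,Y[1])\cong\Cok(u,Y),\qquad T^i(Y):=\bE^i_X(U,Y)\quad(i\ge1).
\]
Then $T^0(Y)$ is the socle of the right $\Gamma$-module $(X,Y[1])$. So it is killed by $\m$, and it vanishes exactly when $\fl(X,Y[1])=0$. By prime avoidance this gives (2).

For $x\in\m$ the morphism $x1_X$ factors through $f$, so $x\gamma=0$, and so $x1_U$ factors through $u$. Thus $\m$ kills $\End_{\cC/[X]}(U)$, which proves (1).

For (3), the sequence $0\to(X,A[1])\to(X,B[1])\to(X,C[1])$ is exact, and taking socles gives exactness at $T^0(A)$ and $T^0(B)$. The rest is \ref{les}(1) for $U$. Here we may pass from $(U,B)$ and $(U,C)$ to their quotients $T^0(B)$ and $T^0(C)$, since $(P,B)\to(P,C)$ is surjective.
\end{proof}

\begin{proof}[Proof of \ref{depth thm}]
\emph{Step 1:} Put $t(Y):=\inf\{i\mid T^i(Y)\ne0\}$. Let $x$ be $(X,Y)$-regular, so that $T^0(Y)=0$, and let $\alpha\colon Y\to P$ be a morphism with $t(P)\ge\ell\ge1$. The triangle $Y\xrightarrow{(x,\alpha)}Y\oplus P\to Y'\to Y[1]$ is $X$-epic, and $T^i$ kills its first map for $i<\ell$. So there are exact sequences
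\[
0\to T^i(Y)\to T^i(Y')\to T^{i+1}(Y)\to0\qquad(0\le i\le\ell-2).
\]
Hence $t(Y)\ge\ell$ if and only if $t(Y')\ge\ell-1$. Taking $P=0$ gives $t(\kos Yx)=t(Y)-1$. Together with \ref{T}(2), this shows that a regular sequence has length at most $t(Y)$, and can be extended if it is shorter. Therefore
\begin{equation}\label{Rees}
\depth(X,Y)=\inf\{i\mid T^i(Y)\ne0\}.
\end{equation}
This proves (2), (5), the first equality in (1), the first inequality in (4), and the statement on direct sums in the second variable. The remaining assertions follow by duality from the first part of (3).

\emph{Step 2:} Write $d(X,Y):=\depth_\cC(X,Y)$ and $d'(X,Y):=\depth_{\cC^{\rm op}}(Y,X)$. The regular elements are the same for both, and Step 1 in $\cC^{\rm op}$ gives $d'((\kos Xy)[-1],Y)=d'(X,Y)-1$ whenever $y$ is $(X,Y)$-regular. We show by induction on $\ell$ that $d\ge\ell$ if and only if $d'\ge\ell$, for all pairs of objects. This is clear for $\ell\le1$.

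Let $\ell\ge2$ and $d(X,Y)\ge\ell$. Choose an $(X,Y)$-regular element $x$ and put $Y':=\kos Yx$, so $d(X,Y')\ge\ell-1\ge1$. By prime avoidance there is an element $y$ which is regular for both $(X,Y)$ and $(X,Y')$. Put $X':=(\kos Xy)[-1]$. By \eqref{kos1} and \eqref{kos2}, the composite $(X,Y)\to(X,Y')\to(X',Y')$ is surjective. It factors through $(X',Y)\to(X',Y')$, so $x$ is $(X',Y)$-regular by \eqref{kos1}. Alternating between the induction hypothesis and Step 1, we obtain in turn
\begin{gather*}
d'(X,Y')\ge\ell-1,\qquad d'(X',Y')\ge\ell-2,\qquad d(X',Y')\ge\ell-2,\\
d(X',Y)\ge\ell-1,\qquad d'(X',Y)\ge\ell-1,\qquad d'(X,Y)\ge\ell.
\end{gather*}
The converse is the same argument in $\cC^{\rm op}$.
\end{proof}

Part (2) of the next result compares depth with the conditions used in \cite{IW2}.

\begin{prop}\label{comparison}
Let $R$ be arbitrary, and let $X,Y\in\cC$.
\begin{enumerate}
\item $\depth_\cC(X,Y)\le\depth_{\cC_\p}(X,Y)+\dim R/\p$ for every prime $\p$.
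\item Suppose that $\dim X\le1$ and $\ell\ge1$. Then $\depth_\cC(X,Y)\ge\ell$ if and only if $(X,Y[i])=0$ for $0<i<\ell$ and $\fl(X,Y[\ell])=0$.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $R$ is local. We first show, by induction on $\dim R/\q$, that
\begin{equation}\label{ass}
\depth(X,Y)\le\dim R/\q\quad\text{for each associated prime $\q$ of $N:=(X,Y[1])$.}
\end{equation}
If there is no regular element, there is nothing to prove. So let $x$ be regular; then $x\notin\q$. The module $\Hom_R(R/\q,N)\otimes_RR/(x)$ is non-zero and embeds in $\Hom_R(R/\q,N/xN)$. Thus $N/xN$, which is a submodule of $(X,(\kos Yx)[1])$, has an associated prime containing $\q+(x)$. By induction $\depth(X,\kos Yx)\le\dim R/\q-1$, which gives \eqref{ass}.

(1) We may assume that the depth in $\cC_\p$ is finite. A regular sequence contained in $\p$ stays regular in $\cC_\p$. So there is one which cannot be extended inside $\p$, say of length $s\le\depth_{\cC_\p}(X,Y)$. Let $Y'$ be the resulting iterated cone. Then $\p$ lies in an associated prime of $(X,Y'[1])$, so \eqref{ass} gives $\depth(X,Y)-s=\depth(X,Y')\le\dim R/\p$.

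(2) The case $\ell=1$ is prime avoidance, so let $\ell\ge2$. If $(X,Y[1])\ne0$, then both conditions fail by \eqref{ass}. Otherwise the triangle $Y\to0\to Y[1]\to Y[1]$ is $X$-epic. Then \ref{T}(3) and \eqref{Rees} give $\depth(X,Y)=\depth(X,Y[1])+1$, and we conclude by induction.
\end{proof}

\section{CY Reduction}\label{reduction section}

Throughout this section $n\ge1$. Our goal is the following theorem.

\begin{thm}\label{main}
Let $M$ be a modifying object in an $n$-CY triangulated category $\cC$.
\begin{enumerate}
\item $\cZ_M=\{X\in\cC\mid\depth(X,M)\ge n-1\}$, and $\cZ_M$ satisfies \textup{(R1)} and \textup{(R2)}.
\item The triangulated category $\cC_M$ is $n$-CY.
\item Let $X,Y\in\cZ_M$ and $\ell\le n-1$. Then $\depth_{\cC_M}(X,Y)\ge\ell$ if and only if $\depth_\cC(X,Y)\ge\ell$.
\end{enumerate}
\end{thm}

\subsection{Passing to a Local Base}
The $n$-CY property is inherited by the opposite category and by full triangulated subcategories. Depth is unchanged on passing to a full triangulated subcategory.

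\begin{lemma}\label{duality}
\begin{enumerate}
\item $\cC$ is $n$-CY if and only if $\cC_\m$ is $n$-CY for every maximal ideal $\m$.
\item If $R$ is local and $\cC$ is $n$-CY, there are $R$-linear maps $\mathrm{tr}_K\colon(K,K[n])\to I$ for $K\in\cC_0$ such that
\[
(Y,K[n])\times(K,Y)\to I,\qquad(g,f)\mapsto\mathrm{tr}_K(gf)
\]
is a perfect pairing, natural in $K\in\cC_0$ and $Y\in\cC$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A finite length module is the sum of its localizations at maximal ideals, which gives `if'. Conversely, let $K\in(\cC_\m)_0$. Choose generators $x_1,\dots,x_r$ of a positive power of $\m$ which kills $(K,K)_\m$, and let $K'$ be the iterated cone of $x_1,\dots,x_r$ on $K$ in $\cC$. Then $\Supp K'\subseteq\{\m\}$. In $\cC_\m$, every morphism $L\to K$ extends along $L\to\kos L{x_i}$, so $K\to K'$ splits. Thus every object of $(\cC_\m)_0$ is a summand of an object of $\cC_0$ supported at $\m$. A natural isomorphism of additive functors extends uniquely to summands, so $\cC_\m$ is $n$-CY.

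(2) Let $\mathrm{tr}_K$ be the isomorphism $(K,K[n])\cong D(K,K)$ followed by evaluation at $1_K$. The pairing is then natural, and it is perfect when $Y\in\cC_0$. For general $Y$ both modules still have finite length, so it suffices to check non-degeneracy. Choose $x_1,\dots,x_r$ as in (1), and let $Y\to Y'$ be the map to their iterated cone. Then $Y'\in\cC_0$, and $(K,Y)\to(K,Y')$ is injective by \eqref{kos1}. So each non-zero $f\colon K\to Y$ pairs non-trivially with some composite $Y\to Y'\to K[n]$. For the other variable, use iterated cocones and \eqref{kos2}.
\end{proof}

It is enough to prove \ref{main} for local rings. Indeed, $M$ is modifying in each $\cC_\m$. Lower bounds on depth, and the properties of being $M$-epic or $M$-monic, can be checked in the categories $\cC_\m$, so (1) follows from the local case. The triangle functor $\cC_M\to(\cC_\m)_M$ then identifies $(\cC_M)_\m$ with a full triangulated subcategory of $(\cC_\m)_M$. So (3) follows from the local case, and so does (2) by \ref{duality}(1).

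Until the end of the proof of \ref{main}, we therefore assume that $(R,\m)$ is local, $\cC$ is $n$-CY and $M$ is modifying. The symbols $\oC$, $\Omega$ and $\bE^i$ refer to $M$.

\subsection{The Triangulated Structure}

\begin{lemma}\label{key}
If $Z\in\cZ_M$, then $\bE^1(Z,M)=0$. Consequently every $M$-epic triangle $A\to B\to Z\to A[1]$ is $M$-monic.
\end{lemma}
\begin{proof}
Let $g\colon Z\to M[1]$ be non-zero. We must show that $(M,g)\ne0$. Starting from $K_0:=M$ and $g_0:=g$, we construct objects $K_i$ and morphisms $g_i\colon Z\to K_i[1]$ for $0\le i\le n-1$ such that
\begin{enumerate}
\item[(a)] $\dim K_i\le n-1-i\le\depth(K_i[-i],Z)$;
\item[(b)] every morphism $K_i[-i]\to Z$ factors through $M$;
\item[(c)] $g_i$ is non-zero and factors through $g$.
\end{enumerate}
Suppose that this has been done for some $i<n-1$. By (a) and prime avoidance, there is a $(K_i[-i],Z)$-regular element $x$ which lies in no prime of dimension $n-1-i$ in $\Supp K_i$. By Krull's intersection theorem, after replacing $x$ by a power we have $g_i\notin x(Z,K_i[1])$. Put $K_{i+1}:=\kos{K_i}x$ and $g_{i+1}:=\iota_x[1]g_i$. Then (a) holds by \ref{depth thm}(1), (b) by \eqref{kos2}, and (c) by \eqref{kos1}.

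Now $K:=K_{n-1}[1-n]$ lies in $\cC_0$, and $g_{n-1}$ is a non-zero element of $(Z,K[n])$. By \ref{duality}(2) there is $f\colon K\to Z$ with $g_{n-1}f\ne0$. So $gf\ne0$ by (c), and $f$ factors through $M$ by (b). Thus $(M,g)\ne0$. The last assertion follows from \ref{les}(2) with $i=0$.
\end{proof}

\begin{proof}[Proof of \ref{main}(1)]
Condition (R2) follows from \ref{depth thm}(4) and \ref{key}. Let $X\in\cZ_M$. By (R2), all $\Omega^iX$ lie in $\cZ_M$, and the triangles \eqref{syzygy} defining them are $M$-monic. So \ref{depth thm}(4) gives
\[
\depth(\Omega^iX,M)\ge\min\{n-1,\ \depth(\Omega^{i+1}X,M)+1\}\qquad(i\ge0).
\]
Applying this $n-1$ times shows that $\depth(X,M)\ge n-1$. By \ref{depth thm}(3), $M$ is also modifying in $\cC^{\rm op}$. The same argument there gives the reverse inclusion, and then (R1).
\end{proof}

Hence $\cC_M$ is triangulated, with $\shift{-1}=\Omega$. For $Y\in\cZ_M$ the map $\Omega Y\to P_Y$ is a left $(\add M)$-approximation. So \eqref{E1} gives natural isomorphisms
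\begin{equation}\label{E is Hom}
\bE^i(Y,X)\cong\Hom_{\cC_M}(\Omega^iY,X)\cong\Hom_{\cC_M}(Y,X\shift i)\qquad(X,Y\in\cZ_M,\ i\ge1).
\end{equation}

\subsection{The CY Property}
Let $\cY$ be the full subcategory of $\cZ_M$ formed by the objects $Y$ for which $\End_{\oC}(Y)$ has finite length. It contains $\add M$, and $(\cC_M)_0=\cY/[M]$. The difficulty is that objects of $\cY$ can have dimension as large as $n-1$ in $\cC$, whereas the duality on $\cC$ sees only dimension zero. We bridge this gap one dimension at a time.

For $0\le j\le n-1$ write $W^{(j)}:=W[j+1-n]$, and consider the full subcategory
\[
\cW_j:=\{W\in\cC\mid\dim W\le j,\ \depth(M,W)\ge j,\ \depth(W^{(j)},M)\ge j\}.
\]
Then $\cW_0=\cC_0$. Also $\cY\subseteq\cW_{n-1}$, by \ref{main}(1) and the inclusion $\Supp Y\subseteq\Supp M\cup\{\m\}$ for $Y\in\cY$. Below we use the same symbol for a morphism and its shifts.

\begin{prop}\label{pairing}
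For $0\le j\le n-1$, $Y\in\cY$ and $W\in\cW_j$, there are $R$-bilinear maps
\[
\langle-,-\rangle_j\colon\bE^{j+1}(Y,W)\times(W^{(j)},Y)\to I
\]
with the following properties.
\begin{enumerate}
\item They are natural: $\langle w_*\xi,f\rangle_j=\langle\xi,fw\rangle_j$ for morphisms $w$ in $\cW_j$, and $\langle b^*\xi,f\rangle_j=\langle\xi,bf\rangle_j$ for morphisms $b$ in $\cY$.
\item They induce perfect pairings between $\bE^{j+1}(Y,W)$ and $\Hom_{\oC}(W^{(j)},Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $\bE^{j+1}(P,W)=0$ for $P\in\add M$, property (1) implies that $\langle-,f\rangle_j=0$ for $f\in[M]$. Both modules in (2) have finite length, so for (2) it is enough to prove non-degeneracy on each side. We use induction on $j$.

\emph{Step 1: The case $j=0$.} By \ref{duality}(2) there is a natural perfect pairing between $(Y,W[1])$ and $(W^{(0)},Y)$, and similarly for $P_Y$. The kernel $\bE^1(Y,W)$ of $(Y,W[1])\to(P_Y,W[1])$ is therefore dual to the cokernel $\Hom_{\oC}(W^{(0)},Y)$ of $(W^{(0)},P_Y)\to(W^{(0)},Y)$.

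\emph{Step 2: Setting up the induction.} Let $j\ge1$. Call $x\in\m$ \emph{admissible} for $(Y,W)$ if
\begin{itemize}
\item $x$ kills $\End_{\oC}(Y)$;
\item $x$ is both $(M,W)$-regular and $(W^{(j)},M)$-regular;
\item $x$ lies in no prime of dimension $j$ in $\Supp W$.
\end{itemize}
The last two conditions ask $x$ to avoid finitely many non-maximal primes, and the first holds after passing to a power. So any finite set of pairs has a common admissible element. Products of admissible elements are admissible.

Let $x$ be admissible and put $W_x:=\kos Wx$. Up to sign we have a triangle
\begin{equation}\label{shifted}
W^{(j)}[-1]\xrightarrow{\iota_x}W_x^{(j-1)}\xrightarrow{\pi_x}W^{(j)}\xrightarrow{x}W^{(j)},
\end{equation}
so $W_x\in\cW_{j-1}$ by \ref{depth thm}(1). The triangle \eqref{koszul} for $W$ is $M$-epic, and $x$ kills $\bE^i(Y,-)$ for $i\ge1$. Thus \ref{les}(1) gives an exact sequence
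\begin{equation}\label{boundary}
\bE^j(Y,W)\xrightarrow{\iota_{x*}}\bE^j(Y,W_x)\xrightarrow{\partial_x}\bE^{j+1}(Y,W)\to0.
\end{equation}
If $y$ is also admissible, then TR3 gives morphisms $(1,y,\alpha)$ and $(y,1,\beta)$ between the triangles \eqref{koszul} for $x$ and $xy$. Here $\alpha\colon W_x\to W_{xy}$ and $\beta\colon W_{xy}\to W_x$ satisfy
\begin{equation}\label{relations}
\begin{gathered}
\alpha\iota_x=y\iota_{xy},\qquad\pi_{xy}\alpha=\pi_x,\qquad\partial_{xy}\alpha_*=\partial_x,\\
\beta\iota_{xy}=\iota_x,\qquad\pi_x\beta=y\pi_{xy}.
\end{gathered}
\end{equation}

\emph{Step 3: The pairing.} For $\eta\in\bE^j(Y,W_x)$ and $f\colon W^{(j)}\to Y$, define
\[
\langle\partial_x\eta,f\rangle_j:=\langle\eta,f\pi_x\rangle_{j-1}.
\]
To see that this depends only on $\partial_x\eta$, let $\zeta\in\bE^j(Y,W)$ and take any admissible $y$. By \eqref{relations} and the naturality of $\langle-,-\rangle_{j-1}$,
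\[
\langle\iota_{x*}\zeta,f\pi_x\rangle_{j-1}=\langle\iota_{xy*}\zeta,f\pi_x\beta\rangle_{j-1}=\langle\iota_{xy*}(y\zeta),f\pi_{xy}\rangle_{j-1}=0,
\]
since $y\zeta=0$. So the pairing is well defined by \eqref{boundary}. Further,
\[
\langle\alpha_*\eta,f\pi_{xy}\rangle_{j-1}=\langle\eta,f\pi_x\rangle_{j-1}\quad\text{and}\quad\partial_{xy}\alpha_*\eta=\partial_x\eta.
\]
So $x$ and $xy$ define the same pairing, and hence so do $x$ and $y$.

To check (1), choose $x$ admissible for both of the pairs involved. Naturality in $Y$ follows from that of $\partial_x$ and $\langle-,-\rangle_{j-1}$. A morphism $w\colon W\to W'$ extends to a morphism $(w,w,w')$ between the triangles \eqref{koszul}, and then
\[
\langle w_*\partial_x\eta,f\rangle_j=\langle w'_*\eta,f\pi_x\rangle_{j-1}=\langle\eta,fw\pi_x\rangle_{j-1}=\langle\partial_x\eta,fw\rangle_j.
\]

\emph{Step 4: Non-degeneracy on the left.} Suppose that $\langle\partial_x\eta,-\rangle_j=0$. Let $y$ be a positive power of $x$ which kills the $x$-power torsion of $(W^{(j)}[-1],Y)$. Take any $g\colon W_{xy}^{(j-1)}\to Y$. The morphism $g\iota_{xy}$ is killed by $xy$, hence by $y$. So $g\alpha\iota_x=yg\iota_{xy}=0$, and by \eqref{shifted} we can write $g\alpha=f\pi_x$. Then
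\[
\langle\alpha_*\eta,g\rangle_{j-1}=\langle\eta,f\pi_x\rangle_{j-1}=\langle\partial_x\eta,f\rangle_j=0.
\]
By induction $\alpha_*\eta=0$, and so $\partial_x\eta=\partial_{xy}\alpha_*\eta=0$.

\emph{Step 5: Non-degeneracy on the right.} Suppose that $\langle-,f\rangle_j=0$. By induction $f\pi_x=ba$ for some $a\colon W_x^{(j-1)}\to P$ and $b\colon P\to Y$ with $P\in\add M$. Since $x$ is $(W^{(j)},M)$-regular, \eqref{kos2} shows that $a=a'\pi_x$ for some $a'\colon W^{(j)}\to P$. Thus $(f-ba')\pi_x=0$, and so $f-ba'\in x(W^{(j)},Y)$. As $x1_Y\in[M]$, we conclude that $f\in[M]$.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of \ref{main}(2),(3)]
(2) Take $j=n-1$ in \ref{pairing} and use \eqref{E is Hom}. For $X,Y\in\cY$ we obtain natural isomorphisms
\[
\Hom_{\cC_M}(Y,X\shift n)\cong\bE^n(Y,X)\cong D\Hom_{\cC_M}(X,Y).
\]

(3) We use induction on $\ell$, the case $\ell\le0$ being trivial. Let $1\le\ell\le n-1$. By \eqref{E1} and \eqref{E is Hom} there is an exact sequence
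\[
0\to\Hom_{\cC_M}(X,Y\shift1)\to(X,Y[1])\to(P_X,Y[1]).
\]
Since $\depth(M,Y)\ge1$, we have $\fl(P_X,Y[1])=0$. So the first two terms have the same finite length part. If it is non-zero, both depths are zero. Otherwise choose $x\in\m$ acting injectively on $(X,Y[1])$, so that $x$ is $(X,Y)$-regular in both categories. Let $\alpha\colon Y\to P$ be a left $(\add M)$-approximation, and let $Y'$ be the cone of $(x,\alpha)\colon Y\to Y\oplus P$ in $\cC$. This triangle is $M$-monic, so $Y'\in\cZ_M$, and $Y'$ is the cone of $x\colon Y\to Y$ in $\cC_M$. By (1) we have $\depth_\cC(X,P)\ge n-1\ge\ell$. Hence by \ref{depth thm}(2), induction, and \ref{depth thm}(1),
\begin{align*}
\depth_\cC(X,Y)\ge\ell&\iff\depth_\cC(X,Y')\ge\ell-1\\
&\iff\depth_{\cC_M}(X,Y')\ge\ell-1\iff\depth_{\cC_M}(X,Y)\ge\ell.\qedhere
\end{align*}
\end{proof}

\subsection{Modifying Objects and Mutation}
From now on $R$ is again arbitrary.

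\begin{thm}\label{bijection}
Let $M$ be a modifying object in an $n$-CY triangulated category $\cC$.
\begin{enumerate}
\item An object $N\in\cZ_M$ is modifying in $\cC_M$ if and only if $M\oplus N$ is modifying in $\cC$. In this case $(\cC_M)_N=\cC_{M\oplus N}$ as triangulated categories.
\item Up to additive closure, $N\mapsto M\oplus N$ is a bijection from the modifying objects of $\cC_M$ to the modifying objects $L$ of $\cC$ with $M\in\add L$. It restricts to bijections on MM objects and on CT objects.
\item If $M\oplus N$ is modifying (respectively MM, CT), then so are its \emph{mutations} $M\oplus N\shift{1}$ and $M\oplus N\shift{-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The supports of $N$ in $\cC$ and in $\cC_M$ agree outside $\Supp M$, so the two conditions on dimension are equivalent. The two conditions on depth are equivalent by \ref{main}(1),(3). By \ref{main}(3) again, $\cZ_N\subseteq\cC_M$ and $\cZ_{M\oplus N}\subseteq\cC$ have the same objects, so the two reductions are equal as additive categories. An $(M\oplus N)$-monic triangle in $\cZ_{M\oplus N}$ induces an $N$-monic triangle in $\cC_M$, and a left $\add(M\oplus N)$-approximation induces a left $(\add N)$-approximation. So the shifts and the triangles agree.

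(2) Every such $L$ lies in $\cZ_M$. For $X,N\in\cZ_M$, we have $X\in\add N$ in $\cC_M$ if and only if $X\in\add(M\oplus N)$ in $\cC$. So (1) gives a bijection which preserves and reflects inclusions of additive closures, and hence maximality. Finally, a modifying object is CT exactly when its reduction is zero.

(3) This follows from (2), since $\shift1$ is an $R$-linear triangle autoequivalence of $\cC_M$.
\end{proof}

When $\cC$ is Krull--Schmidt and $M$ is basic, (2) is a bijection between basic objects. Duality at non-maximal primes is also preserved.

\begin{cor}\label{primes}
In the setting of \ref{bijection}, let $\p$ be a prime of finite dimension $j$. If $\cC_\p$ is $(n-j)$-CY, then so is $(\cC_M)_\p$.
\end{cor}
\begin{proof}
If $\p\notin\Supp M$, then $(\cC_M)_\p$ is a full triangulated subcategory of $\cC_\p$. Otherwise $n-j\ge1$, and $M$ has dimension at most $n-j-1$ in $\cC_\p$. By \ref{comparison}(1), $M$ is modifying in the $(n-j)$-CY category $\cC_\p$, and $(\cC_M)_\p$ is a full triangulated subcategory of $(\cC_\p)_M$. Now apply \ref{main}(2) to $\cC_\p$.
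\end{proof}

\subsection{The Bound on the Support is Necessary}

\begin{thm}\label{converse}
Let $\cC$ be $n$-CY, and suppose that $\depth(M,M)\ge n-1$. Then $\cZ_M$ satisfies \textup{(R1)} and \textup{(R2)} if and only if $\dim M\le n-1$.
\end{thm}

This rests on the following analogue of a lemma of Bass, which holds for any object $M$ of any $R$-linear triangulated category.

\begin{lemma}\label{Bass}
Let $\p\subsetneq\q$ be primes and let $i\ge0$. If $\bE^i_M(X,W)_\p\ne0$, then $\bE^{i+1}_M(V,W)_\q\ne0$ for some $V\in\cC$.
\end{lemma}
\begin{proof}
Choose $x\in\q\setminus\p$, and let $N$ be the $x$-power torsion of $(M,X[1])$. Choose $g\colon P=M^{\oplus r}\to X[1]$ whose components generate $N$. Since $N$ is stable under $\End_\cC(M)$, the image of $(M,g)$ is $N$. Form a triangle
\[
X\xrightarrow{s}X'\xrightarrow{u}P\xrightarrow{g}X[1].
\]
The kernel of $(M,u[1])$ is isomorphic to $(M,X[1])/N$, on which $x$ acts injectively. So for $a:=(x,u)\colon X'\to X'\oplus P$ the map $(M,a[1])$ is injective. In other words, the triangle $X'\xrightarrow{a}X'\oplus P\to V\to X'[1]$ is $M$-epic.

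Put $Q:=\Cok\bE^i(u,W)$. By \ref{les}(2), $Q/xQ=\Cok\bE^i(a,W)$ is a subquotient of $\bE^{i+1}(V,W)$. By Nakayama's lemma it remains to show that $Q_\q\ne0$. Some power $x^c$ kills $g$, so $x^c1_X$ factors through $s$. Thus the image of $\bE^i(s,W)$ contains $x^c\bE^i(X,W)$. Since $us=0$, this image is a quotient of $Q$. Hence $Q_\p\ne0$, and so $Q_\q\ne0$.
\end{proof}

\begin{proof}[Proof of \ref{converse}]
One direction is \ref{main}(1). Suppose that $\dim M\ge n$. Then there is a chain of primes $\p_0\subsetneq\dots\subsetneq\p_n$ with $\bE^0(M,M)_{\p_0}\ne0$. Applying \ref{Bass} $n$ times gives an object $V$ with $\bE^n(V,M)\ne0$. Put $Y:=\Omega^{n-1}V$. Then $Y\in\cZ_M$ by \ref{depth thm}(4), and $\bE^1(Y,M)\ne0$. By \eqref{E1}, the $M$-epic triangle \eqref{syzygy} for $Y$ is not $M$-monic. So (R2) fails.
\end{proof}

\begin{example}
Let $S$ be a regular local ring of dimension $n$. Then $\cC=\mathrm{D}^b(\md S)$ is $n$-CY, with $\dim\cC=n$. For a non-zero non-unit $f$, the object $M=S/(f)$ is modifying. Indeed $\Ext^1_S(M,Y)\cong Y$ for every $S/(f)$-module $Y$, so each regular sequence on the module $M$ is $(M,M)$-regular. In contrast, the object $S$ has $\depth(S,S)=\infty$ but dimension $n$, and the triangle $S\to0\to S[1]\to S[1]$ violates (R2).
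\end{example}

\section{Application to Singularity Categories}\label{singularity section}

In this section $R$ is a Gorenstein normal domain of dimension $d\ge2$. We assume that it is equi-codimensional, meaning that all maximal ideals have height $d$.

\subsection{CY Reduction and Modification Algebras}
So as to include modifying modules which are not generators, we fix a non-zero modifying module $N$, and put $\Lambda:=\End_R(N)$ and $F:=\Hom_R(N,-)$. The main case is $N=\Lambda=R$. Write $\refl\Lambda$ and $\CM\Lambda$ for the finitely generated $\Lambda$-modules which are, respectively, reflexive and maximal Cohen--Macaulay over $R$. We use the following standard facts.
\begin{itemize}
\item $F\colon\refl R\to\refl\Lambda$ is an equivalence, $\Lambda$ is a symmetric $R$-order of injective dimension $d$, and $\CM\Lambda$ is a Frobenius category \cite{IR}, \cite[\S3.1]{IW2}.
\item $\uCM\Lambda\simeq\Dsg(\Lambda)$, and $\Hom_{\Dsg(\Lambda)}(X,Y[1])\cong\Ext^1_\Lambda(X,Y)$ for $X\in\CM\Lambda$ and $Y\in\md\Lambda$ \cite{Bu}.
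\item $\uCM\Lambda$ is $(d-1)$-CY, by Auslander--Reiten duality \cite{Au}; see also \cite{HI}.
\end{itemize}
At a prime of height at most one, $\Lambda$ is a matrix algebra over a regular ring. Hence $\dim\uCM\Lambda\le d-2$, and the bound on the support in \ref{modifying def} holds for every object. Recall that a modifying module $L$ is MM if, for $X\in\refl R$, the module $L\oplus X$ is modifying only when $X\in\add L$.

\begin{thm}\label{rings}
Let $L\in\refl R$ satisfy $N\in\add L$ and $FL\in\CM\Lambda$. Then $L$ is a modifying module if and only if $FL$ is a modifying object of $\uCM\Lambda$. In this case
\[
(\uCM\Lambda)_{FL}\simeq\uCM\End_R(L)
\]
as triangulated categories. Moreover $L$ is MM if and only if $FL$ is MM, and $L$ gives an NCCR if and only if $FL$ is CT.
\end{thm}

The condition $FL\in\CM\Lambda$ holds for every modifying $L$ with $N\in\add L$. The proof relies on a formula for depth.

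\begin{prop}\label{depth formula}
Suppose that $(R,\m)$ is local. Let $\ell\ge0$, $X\in\CM\Lambda$, and $Y\in\md\Lambda$ with $\depth_RY\ge\ell+2$. Then
\[
\depth_{\Dsg(\Lambda)}(X,Y)\ge\ell\iff\depth_R\Hom_\Lambda(X,Y)\ge\ell+2.
\]
\end{prop}
\begin{proof}
For every $X'\in\md\Lambda$, a free presentation shows that $\depth_R\Hom_\Lambda(X',Y)\ge2$. This settles the case $\ell=0$, so let $\ell\ge1$. An exact sequence $0\to X'\to\Lambda^{\oplus a}\to X\to0$ gives an exact sequence
\[
0\to\Hom_\Lambda(X,Y)\to Y^{\oplus a}\to\Hom_\Lambda(X',Y)\to\Ext^1_\Lambda(X,Y)\to0.
\]
The middle terms have depth at least three and two respectively. Hence
\[
H^0_\m(\Ext^1_\Lambda(X,Y))\cong H^2_\m(\Hom_\Lambda(X,Y)).
\]
If this is non-zero, both conditions fail. Otherwise choose $x\in\m$ acting injectively on $Y$ and on $\Ext^1_\Lambda(X,Y)$. Then $\kos Yx\cong Y/xY$, and $\Hom_\Lambda(X,Y/xY)\cong\Hom_\Lambda(X,Y)/x\Hom_\Lambda(X,Y)$. Replacing $Y$ by $Y/xY$ thus lowers all three depths by one, and we conclude by induction.
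\end{proof}

\begin{proof}[Proof of \ref{rings}]
For each maximal ideal $\m$, the category $(\uCM\Lambda)_\m$ is a full triangulated subcategory of $\uCM\Lambda_\m$. Also $\Hom_\Lambda(FL,FX)\cong\Hom_R(L,X)$ for $X\in\refl R$. So \ref{depth formula} with $\ell=d-2$ gives
\[
\cZ_{FL}=\{FX\mid X\in\refl R,\ \Hom_R(L,X)\in\CM R\},
\]
where each such $FX$ lies in $\CM\Lambda$ because $N\in\add L$. This proves the first assertion.

Now let $L$ be modifying. By the reflexive equivalence for $L$, the functor $\Hom_\Lambda(FL,-)$ identifies this subcategory of $\CM\Lambda$ with $\CM\End_R(L)$, and identifies $\add FL$ with the projective modules. This gives the stated equivalence of additive categories. An $FL$-epic triangle in $\cZ_{FL}$ comes from a short exact sequence in $\CM\Lambda$, which stays exact under $\Hom_\Lambda(FL,-)$. Such triangles define both the shift and the triangles of the reduction, so the equivalence is triangulated.

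If $L\oplus X$ is modifying then $FX\in\CM\Lambda$, and every object of $\CM\Lambda$ has the form $FX$. So the statement on MM modules follows by applying the first assertion to $L\oplus X$. Finally, $FL$ is CT if and only if $\uCM\End_R(L)=0$, that is, if and only if $\End_R(L)$ has finite global dimension.
\end{proof}

\subsection{Singular Equivalences}
Here a local ring is called a hypersurface if its embedding dimension exceeds its depth by at most one.

\begin{thm}\label{invariance}
Let $R$ and $R'$ be Gorenstein normal local domains of dimensions $d,d'\ge2$, and let $\Phi\colon\uCM R\to\uCM R'$ be a triangle equivalence. Suppose either that $R$ is not a hypersurface, or that $d=d'$. Then $d=d'$ in both cases, and the following hold.
\begin{enumerate}
\item If $X,Y\in\CM R$, and none of the modules $X$, $Y$, $\Phi X$, $\Phi Y$ is zero, then
\[
\depth_R\Hom_R(X,Y)=\depth_{R'}\Hom_{R'}(\Phi X,\Phi Y).
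\]
\item Let $M\in\CM R$. Then $R\oplus M$ is modifying, is MM, or gives an NCCR, if and only if the same is true of $R'\oplus\Phi M$. When they are modifying,
\[
\Dsg(\End_R(R\oplus M))\simeq\Dsg(\End_{R'}(R'\oplus\Phi M)).
\]
\end{enumerate}
\end{thm}
\begin{proof}
We first compare Serre functors; see \cite{Ka} for this idea in the isolated case. Put $\cC:=\uCM R$. An object $K$ lies in $\cC_0$ if and only if $\Gamma:=\End_\cC(K)$ is artinian, so $\Phi$ respects the subcategories $\cC_0$. For such $K$, the object $K[d-1]$ represents the functor
\[
D(K,-)\cong\Hom_\Gamma((K,-),D\Gamma)
\]
on $\cC_0$. Here $D\Gamma$ is the injective hull of the right $\Gamma$-module $\Gamma/\rad\Gamma$, so up to isomorphism this functor does not depend on the action of $R$. Hence $K[d-1]\cong K[d'-1]$. Take for $K$ the residue field $k$, viewed in $\Dsg(R)$. Since $\Hom_{\Dsg(R)}(k,k[i])\cong\Ext^i_R(k,k)$ for $i>d$, if $d\ne d'$ then the Betti numbers of $k$ are bounded. This forces $R$ to be a hypersurface \cite[\S8.1]{Av}. Thus $d=d'$.

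By \ref{depth thm}(5), $\Phi$ preserves depth. Both numbers in (1) lie between $2$ and $d$, so (1) follows from \ref{depth formula}. Both categories are $(d-1)$-CY of dimension at most $d-2$. So $\Phi$ matches their modifying, MM and CT objects, and induces triangle equivalences between the reductions. Now (2) follows from \ref{rings}.
\end{proof}

\begin{example}
The assumption for hypersurfaces cannot be dropped. By Kn\"orrer periodicity \cite{Kn}, the rings $\mathbb{C}[[x,y,z]]/(xy-z^2)$ and $\mathbb{C}[[x,y,z,u,v]]/(xy+uv-z^2)$ have equivalent singularity categories, with a single indecomposable object $X\cong X[1]$. The first ring has an NCCR given by a generator. Since $\depth(X,X)=0$, every modifying generator of the second is free.
\end{example}

\section{$cA_n$ Singularities of Any Dimension}\label{cA section}

Let $S$ be a regular local ring of dimension $e\ge1$, and let $h\in S$ be a non-zero non-unit. The category $\uCM(S/(h))$ is $(e-2)$-CY by Auslander--Reiten duality, and $[2]\cong\mathrm{id}$ by \cite{Ei}. Following \cite[\S3.2]{IW2}, we regard it as an $e$-CY category. Its dimension is at most $e-1$, with equality when $h$ has a repeated factor. The next result is \cite[1.11]{IW2} when $S=k[[x,y]]$.

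\begin{thm}\label{splitting}
Let $f,g\in S$ be non-zero non-units, and put $R:=S/(fg)$. Then $M:=S/(f)$ is modifying in the $e$-CY category $\cC:=\uCM R$, and there is a triangle equivalence
\[
\cC_M\simeq\uCM(S/(f))\times\uCM(S/(g)).
\]
\end{thm}
\begin{proof}
\emph{Step 1:} Let $X\in\md R$ with $\depth_RX\ge\ell$. We claim that $\depth_{\Dsg(R)}(M,X)\ge\ell$ if and only if $\depth_R(X/fX)\ge\ell$. We may assume that $\ell\ge1$. The periodic resolution of $M$ gives
\[
\Ext^1_R(M,X)=\Ker(X/fX\xrightarrow{g}X),
\]
so $\fl\Ext^1_R(M,X)=\fl(X/fX)$. If this is non-zero, both conditions fail. Otherwise choose a non-unit $x$ acting injectively on $X$ and $X/fX$, and apply induction to $X/xX$. This proves the claim, and hence
\[
\cZ_M=\{X\in\CM R\mid X/fX\in\CM R\}.
\]
In particular $\CM(S/(f))\subseteq\cZ_M$, and $M$ is modifying.

\emph{Step 2:} A map between $S/(f)$-modules which factors through $\add R$ also factors through $\add M$. Short exact sequences in $\CM(S/(f))$ give $M$-epic triangles. So the inclusion induces a fully faithful triangle functor $\uCM(S/(f))\to\cC_M$. The same holds with $g$ in place of $f$. Since $(S/(g))[1]\cong M$, we obtain a second fully faithful triangle functor
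\[
G\colon\uCM(S/(g))\to\cC_M,\qquad Y'\mapsto Y'[1].
\]

\emph{Step 3:} The two images are orthogonal, by the matrix calculation of \cite[\S3.2]{IW2}, which we recall. Write $Y\in\CM(S/(f))$ and $Y'\in\CM(S/(g))$ as $\Cok A$ and $\Cok A'$, where $(A,B)$ and $(A',B')$ are matrix factorizations of $f$ and $g$. Then $Y'[1]\cong\Cok(fB')$. A map $Y\to Y'[1]$ is given by a matrix $P$ such that $PA=fB'Q$ for some $Q$. Multiplying on the right by $B$ gives $P=B'QB$. So the map factors as
\[
\Cok A\xrightarrow{B}\Cok(f\cdot\mathrm{id})\xrightarrow{B'Q}\Cok(fB'),
\]
and the middle term lies in $\add M$. By symmetry, every map $Y'\to Y[1]\cong Y[-1]$ factors through $\add S/(g)$. Hence every map $Y'[1]\to Y$ factors through $\add M$.

\emph{Step 4:} Let $X\in\cZ_M$. Then $X/fX\in\CM(S/(f))$ and $fX\in\CM(S/(g))$. The triangle
\[
X\to X/fX\to(fX)[1]\to X[1]
\]
is $M$-monic, because every homomorphism $X\to M$ kills $fX$. So it induces a triangle in $\cC_M$, whose second map is zero by Step 3. Thus $X\cong X/fX\oplus G(fX)\shift{-1}$ in $\cC_M$, which completes the proof.
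\end{proof}

\begin{cor}
Let $k$ be any field, let $S=k[[x_1,\dots,x_e]]$ with $e\ge1$, and let $g_1,\dots,g_r\in S$ be non-zero non-units. Put
\[
R:=S[[u,v]]/(uv-g_1\cdots g_r),\qquad T:=R\oplus\bigoplus_{j=1}^{r-1}(u,g_1\cdots g_j).
\]
Then $T$ is modifying, and there are triangle equivalences
\[
\uCM\End_R(T)\simeq(\uCM R)_T\simeq\prod_{j=1}^r\uCM\big(S[[u,v]]/(uv-g_j)\big).
\]
\end{cor}
\begin{proof}
Put $M_j:=S/(g_1\cdots g_j)$. We claim that $M_1\oplus\dots\oplus M_{r-1}$ is modifying in $\uCM(S/(g_1\cdots g_r))$, with reduction $\prod_j\uCM(S/(g_j))$. This is trivial for $r=1$. For $r\ge2$, by \ref{splitting} the reduction at $M_{r-1}$ is
\[
\uCM(S/(g_1\cdots g_{r-1}))\times\uCM(S/(g_r)),
\]
and $M_1,\dots,M_{r-2}$ lie in the first factor. So the claim follows from \ref{bijection}(1) by induction.

The ring $R$ is a Gorenstein normal domain of dimension $e+1$, so $\uCM R$ is $e$-CY of dimension at most $e-1$. Kn\"orrer periodicity \cite{Kn}, which holds over any field \cite{So}, is a triangle equivalence $\uCM(S/(g_1\cdots g_r))\simeq\uCM R$ sending $M_j$ to $(u,g_1\cdots g_j)$. By \ref{depth thm}(5) it respects modifying objects and their reductions. The result follows from \ref{rings}, after applying Kn\"orrer periodicity to each factor.
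\end{proof}

\end{document}
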